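\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{{\rm E}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\Cb}{{\rm C}^\infty_b}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Op}{O_{\prec}}
\newcommand{\Orb}{{\rm Orb}(x)}
\newcommand{\law}{\;\stackrel{{\rm Law}}{\longrightarrow}\;}
\newcommand{\as}{\;\stackrel{{\rm a.s.}}{\longrightarrow}\;}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\begin{center}
{\Large\bf Milstein's type schemes for fractional SDEs\\[2pt]
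above, at and below the critical Hurst index}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\bf R\'esum\'e.} Nous d\'ecrivons le comportement des sch\'emas de type Milstein pour une
\'equation dans $\R^d$, avec d\'erive et sans ellipticit\'e, dirig\'ee par un mouvement brownien
fractionnaire r\'eel d'indice $H<1/2$. Trois r\'egimes apparaissent, selon que $H$ est sup\'erieur,
\'egal ou inf\'erieur \`a un indice critique.

\medskip
\noindent{\bf Abstract:} We describe Milstein's type schemes of any size for an equation in $\R^d$,
with drift and without ellipticity, driven by a real fractional Brownian motion of any index $H<1/2$.
Above a critical index $1/p$, the normalized error converges almost surely. At $H=1/p$, the scheme
converges to the solution of an equation with an additional drift $V$, and we compute the rate and the
limit of the error. Below $1/p$, the scheme follows the flow of $V$ at diverging speed. If it starts in
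the basin of a linearly stable zero of $V$, it converges almost surely to this constant, with Gaussian
fluctuations of size $n^{-H(1-pH)}$. In dimension one, the threshold is sharp for every non-constant
diffusion coefficient which does not vanish at the starting point.
}

\section{Introduction}

Throughout, $B=(B_t)_{t\in[0,1]}$ is a real fractional Brownian motion of Hurst index $H$. Thus $B$ is
centered and Gaussian, $B_0=0$, and
$$
\E|B_t-B_s|^2=|t-s|^{2H},\qquad s,t\in[0,1].
$$
Its paths are H\"older continuous of every order less than $H$, and its law has full support in the space
of continuous functions vanishing at $0$. We deal with the equation
\begin{equation}\label{sde}
dX_t=\sigma(X_t)\,dB_t+b(X_t)\,dt,\quad t\in[0,1],\qquad X_0=x\in\R^d,
\end{equation}
in the sense of Doss \cite{Doss} and Sussmann \cite{Sus} (see Section 3). The coefficients belong to the
space $\Cb$ of smooth vector fields on $\R^d$ which are bounded together with all their derivatives.
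We write $f'$ for the Jacobian matrix of a vector field $f$, and $\cD f=f'\sigma$. With $t_k=k/n$ and
$\Delta B_k=B_{t_{k+1}}-B_{t_k}$, the Milstein's type scheme of size $m\ge0$ is given by $\hX^{(n)}_0=x$ and
\begin{equation}\label{scheme}
\hX^{(n)}_{t_{k+1}}=\hX^{(n)}_{t_k}
+\sum_{j=0}^m\frac{(\Delta B_k)^{j+1}}{(j+1)!}\,\cD^j\sigma\big(\hX^{(n)}_{t_k}\big)
+\frac1n\,b\big(\hX^{(n)}_{t_k}\big),\qquad 0\le k<n.
\end{equation}
Its behavior is governed by
$$
p:=\mbox{the even element of }\{m+2,\,m+3\}
$$
and by the following vector field, in which $\mu_l$ is the $l$th moment of the law $\mathscr N(0,1)$:
\begin{equation}\label{V}
V:=\begin{cases}
-\dfrac{\mu_p}{p!}\,\cD^{m+1}\sigma&\mbox{if $m$ is even},\\[8pt]
\dfrac{\mu_p}{2\,p!}\,\Big((m+3)\,\sigma'\,\cD^{m+1}\sigma+(m+1)\,\cD^{m+2}\sigma\Big)&\mbox{if $m$ is odd}.
\end{cases}
\end{equation}

These schemes go back to Nourdin \cite{N05}, and the exact rate of the Euler scheme ($m=0$) for $H>1/2$
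was found in \cite{NN}. Our starting point is the theorem of Gradinaru and Nourdin
\cite[Theorem 4.1]{GN}, which treats every $m$ under the assumptions $d=1$, $b=0$, $\inf|\sigma|>0$ and
$H>1/(m+2)$. For $H<1/2$ it reads
\begin{equation}\label{GN}
n^{pH-1}\big[\hX^{(n)}_1-X_1\big]\;\stackrel{{\rm Prob}}{\longrightarrow}\;
\sigma(X_1)\int_0^1\frac{V}{\sigma}(X_s)\,ds.
\end{equation}
Two points are left open in \cite{GN}: whether \eqref{GN} holds almost surely when $m$ is odd, and for
which $\sigma$ the limit is non-zero when $m$ is arbitrary.

Aida and Naganuma \cite{AN} added a drift for $m=1$ and $1/3<H\le1/2$. The strongest result we know of is
due to Ueda \cite{Ueda}. For $d=1$, with a drift and without ellipticity, he determines the asymptotic
error along dyadic partitions for all $m\ge1$ and all $H>1/p$. For equations with several noises we refer to
\cite{HLN,LT,AN2}; that theory does not reach $H\le1/4$.

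For $H\le 1/p$, it has been known since \cite{N05} that the scheme can fail to converge to $X$, and the
tables of \cite{Ueda} record neither a limit nor an asymptotic error in this range. Several questions
therefore remain. Does the scheme have a limit when $H\le1/p$? If so, which one, and at what rate? Is the
failure due to special coefficients, or does it occur for all of them?

We treat the whole range $0<H<1/2$, for every $m$ and $d$, and find three regimes.
\begin{itemize}
\item If $H>1/p$, the normalized error converges almost surely along the full sequence of integers,
uniformly in time.
\item If $H=1/p$, the scheme converges almost surely to the solution of \eqref{sde} with $b$ replaced by
$b+V$. The error is of order $n^{-1/4}$ for $m=1$, and $n^{-2/p}$ for $m\ge2$. An independent Brownian
motion appears in its limit for $m\le3$, but not for $m\ge4$.
\item If $H<1/p$, the scheme follows the equation $\dot y=V(y)$, accelerated by the factor $n^{1-pH}$.
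When this equation leads from $x$ to a linearly stable zero $x_*$ of $V$, then $\hX^{(n)}_1\to x_*$ almost
surely, and $n^{H(1-pH)}\big[\hX^{(n)}_1-x_*\big]$ has a Gaussian limit.
\end{itemize}
We also prove that, if $d=1$, $m\ge1$, $\sigma$ is not constant and $\sigma(x)\ne0$, then $\hX^{(n)}_1$
converges to $X_1$ if and only if $H>1/p$, and the limit in \eqref{GN} is not almost surely zero. In
particular both points left open in \cite{GN} are settled. We add nothing to the case $H\ge1/2$, and
\emph{from now on $H<1/2$}.

Section 2 contains the estimates on weighted power variations that we need. In Section 3 we define the
solution of \eqref{sde} and expand one step of the scheme. The main results are stated and proved in
Section 4.

\section{Asymptotic behavior of midpoint weighted power variations}

Set $h=1/n$ and $\ve=n^{-H}$. For $u\in(0,1]$ let
$$
\xi_k^u=\frac{B_{t_k+uh}-B_{t_k}}{\ve},\qquad M_k^u=\frac{B_{t_k}+B_{t_k+uh}}2,
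\qquad \xi_k=\xi_k^1,\qquad M_k=M_k^1 .
$$
We have $\E[\xi_k\xi_{k+i}]=\rho(i):=\frac12(|i+1|^{2H}+|i-1|^{2H}-2|i|^{2H})$. Since $H<1/2$, increments
of $B$ over disjoint intervals are negatively correlated, and $\sum_{i\ne0}|\rho(i)|=1$. With $H_q$ the monic
Hermite polynomials, write
$$
z^l-\mu_l=\sum_{q=1}^l a_{l,q}H_q(z),\qquad
c_l=\Big(\sum_{q=2}^l q!\,a_{l,q}^2\sum_{i\in\mathbb Z}\rho(i)^q\Big)^{1/2}.
$$
Note that $c_l>0$ for $l\ge2$.

Two conventions will be used constantly. Let $(a_n)$ be a positive deterministic sequence.
\begin{itemize}
\item We write $R\prec a_n$, or $R=\Op(a_n)$, if for every $\eta>0$ we have $|R|\le Cn^\eta a_n$ almost
surely. Here $C$ is a finite random variable which depends neither on $n$ nor on the indices, times or
points on which $R$ depends. For instance $B_s-B_{t_k}\prec\ve$ for $s\in[t_k,t_{k+1}]$.
\item The symbol $\cA(a_n)$ stands for any array $(A_k)_{0\le k<n}$ of random smooth maps $\R^d\to\R^d$
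such that, for each ball $\mathbb B$ of $\R^d$,
$$
(j-i)^{-1/2}\,\Big\|\sum_{k=i}^{j-1}A_k\Big\|_{{\rm C}^2(\mathbb B)}\prec a_n,\qquad 0\le i<j\le n.
$$
\end{itemize}
Finally, $W$ always denotes a standard Brownian motion independent of $B$. Integrals with respect to $W$ are
Wiener integrals conditionally on $B$, and convergence in law of processes refers to the Skorokhod topology.

\begin{thm}\label{var}
Let $G:\R^d\times\R\to\R^d$ be smooth, and let $l\ge1$ be an integer.
\begin{enumerate}
\item The arrays $y\mapsto G(y,M_k)(\xi_k^l-\mu_l)$ and $y\mapsto\int_0^1G(y,M_k^u)\,\xi_k^u\,du$ are of
type $\cA(1)$. In the first one, and wherever the exponent is an integer, $\xi_k^l$ is the $l$th power of $\xi_k$.
\item Let $l\ge2$, and let $Y$ be an $\R^d$-valued process with ${\rm C}^1$ paths which is measurable with
respect to $B$. Then, as processes in $t\in[0,1]$ and jointly with $B$,
\begin{equation}\label{clt}
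\frac1{\sqrt n}\sum_{k<\lfloor nt\rfloor}G(Y_{t_k},M_k)(\xi_k^l-\mu_l)\law
c_l\int_0^tG(Y_s,B_s)\,dW_s .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
That midpoint weights give a limit theorem for every $H<1/2$ was shown by Nualart and Zeineddine \cite{NZ},
for odd powers and weights depending on $B$ only. We give a proof because we need uniformity in $y$, $i$ and
$j$. It uses the decomposition into multiple Skorokhod integrals of \cite{NoNu}, and freezes the weights on
blocks as in \cite{NNT}.
\end{rem}

\noindent{\bf Proof of Theorem \ref{var}.}
By localization we may assume that $G$ has compact support.

\medskip
{\it 1. A moment estimate.} Let $\mathfrak H$ be the Hilbert space associated with $B$, $D$ the Malliavin
derivative, $\delta^q$ the $q$th divergence ($\delta^0$ being the identity), and $\|\cdot\|_{q,r}$ the norm of
$\mathbb D^{q,r}$. We use two standard facts (see \cite[Section 2]{NoNu} and \cite[Section 1.5]{Nu}). First,
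for a smooth random variable $F$ and a unit vector $g\in\mathfrak H$,
\begin{equation}\label{ibp}
F\,H_q(B(g))=\sum_{a=0}^q\binom qa\,\delta^{q-a}\big(\langle D^aF,g^{\otimes a}\rangle\,g^{\otimes(q-a)}\big).
\end{equation}
Second, Meyer's inequality $\|\delta^q(v)\|_{L^r}\le C\|v\|_{\mathbb D^{q,r}(\mathfrak H^{\otimes q})}$ holds
for $1<r<\infty$.

Write $\xi_k=B(g_k)$. If $q\ge1$ and $v=\sum_kF_k\,g_k^{\otimes q}$, then
$$
\|D^av\|^2=\sum_{k,k'}\langle D^aF_k,D^aF_{k'}\rangle\,\rho(k-k')^q\le2\sum_k\|D^aF_k\|^2 .
$$
By the inequalities of Meyer and Minkowski it follows that, for $r\ge2$,
\begin{equation}\label{meyer}
\Big\|\delta^q\Big(\sum_kF_k\,g_k^{\otimes q}\Big)\Big\|_{L^r}\le C\Big(\sum_k\|F_k\|_{q,r}^2\Big)^{1/2}.
\end{equation}
Let $f:\R\to\R$ be smooth with compact support. Then
$\langle D^af(M_k),g_k^{\otimes a}\rangle=\alpha_k^a\,f^{(a)}(M_k)$, where
\begin{equation}\label{alpha}
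\alpha_k=\E[M_k\xi_k]=\frac\ve2\big((k+1)^{2H}-k^{2H}\big)\in[0,\ve],\qquad
\sum_{k=i}^{j-1}\alpha_k\le\ve\,(j-i)^{2H}\le(j-i)^H .
\end{equation}
Apply \eqref{ibp} to $f(M_k)H_q(\xi_k)$ and sum over $k$. The terms with $a<q$ are bounded by \eqref{meyer},
and the term $a=q$ by \eqref{alpha}. Summing over $1\le q\le l$ gives
\begin{equation}\label{mom}
\Big\|\sum_{k=i}^{j-1}f(M_k)(\xi_k^l-\mu_l)\Big\|_{L^r}\le C\,\|f\|_{{\rm C}^l}\,(j-i)^{1/2}.
\end{equation}
The bound \eqref{mom} with $l=1$ also holds for $\sum_kf(M_k^u)\xi_k^u$, uniformly in $u$. Indeed, for $q=1$
formula \eqref{ibp} does not require $\|g\|=1$. Moreover $0\le\E[M_k^u\xi_k^u]\le\alpha_k$, and
$|\E[\xi^u_k\xi^u_{k'}]|\le|\rho(k-k')|$ by the negative correlation of increments.

\medskip
{\it 2. Proof of the first assertion.} Let $(A_k)$ be one of the two arrays, and let $r>d$. Apply Step 1 to
the components of $G(y,\cdot)$ and of its $y$-derivatives of order at most $3$, and use the embedding
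$W^{3,r}(\mathbb B)\subset{\rm C}^2(\mathbb B)$. This gives
$\E\|\sum_{k=i}^{j-1}A_k\|^r_{{\rm C}^2(\mathbb B)}\le C(j-i)^{r/2}$. Hence the probability that this norm
exceeds $n^\eta(j-i)^{1/2}$ for some pair $(i,j)$ is at most $Cn^{2-r\eta}$. Take $r>4/\eta$ and apply the
Borel--Cantelli lemma.

\medskip
{\it 3. Proof of \eqref{clt} for constant $Y$, in the sense of finite-dimensional laws.} Jointly with $B$, the
finite-dimensional laws of $n^{-1/2}\sum_{k<\lfloor nt\rfloor}(\xi_k^l-\mu_l)$ converge to those of $c_lW$.
For the components in the chaoses of order $q\ge2$, this is the Breuer--Major theorem \cite{BM} combined with
the theorem of Peccati and Tudor \cite{PT}. The latter says that a vector of multiple integrals with
convergent covariances is asymptotically Gaussian as soon as each coordinate is. The component in the first
chaos is $O(n^{H-1/2})$.

Now fix $N\ge1$, and set $s_k=\lfloor Nt_k\rfloor/N$ and $F_k=f(M_k)-f(B_{s_k})$. Then
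$\|F_k\|_{q,2}\le C(N^{-H}+\ve)$ and
$$
\langle D^aF_k,g_k^{\otimes a}\rangle=\alpha_k^af^{(a)}(M_k)-\beta_k^af^{(a)}(B_{s_k}),
\qquad\beta_k=\E[B_{s_k}\xi_k].
$$
We have $|\E[B_s(B_t-B_{t'})]|\le|t-t'|^{2H}$, and $t\mapsto\E[B_sB_t]$ has total variation at most $2$ on
$[0,1]$. Hence $|\beta_k|\le\ve$ and $\sum_k|\beta_k|\le2Nn^H$. By \eqref{ibp}, \eqref{meyer} and \eqref{alpha},
$$
\Big\|\frac1{\sqrt n}\sum_{k<\lfloor nt\rfloor}F_k\,(\xi_k^l-\mu_l)\Big\|_{L^2}
\le C\big(N^{-H}+\ve+Nn^{H-1/2}\big).
$$
As $n\to\infty$, the sums with the frozen weights $f(B_{s_k})$ converge in law to
$c_l\int_0^tf(B_{\lfloor Ns\rfloor/N})\,dW_s$, jointly with $B$ and for finitely many $f$ and $t$ at a time.
Letting $N\to\infty$ proves the claim.

\medskip
{\it 4. Proof of \eqref{clt}.} Let $S^n(t_j,y)=n^{-1/2}\sum_{k<j}G(y,M_k)(\xi_k^l-\mu_l)$, interpolated
linearly in time. By \eqref{mom}, the increments of $S^n$ and $\partial_yS^n$ between $(t,y)$ and $(t',y')$ are
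$O(|t-t'|^{1/2}+|y-y'|)$ in every $L^r$, uniformly in $n$. By Kolmogorov's criterion and Step 3,
$(B,S^n,\partial_yS^n)$ converges in law, for the uniform topology, to $(B,S,\partial_yS)$, where
$S(t,y)=c_l\int_0^tG(y,B_s)\,dW_s$. Convergence jointly with $B$ is stable convergence, so we may adjoin any
measurable function of $B$, such as $(Y,\dot Y)$. By summation by parts, the left-hand side of \eqref{clt} at
$t=t_j$ equals
$$
S^n(t,Y_t)-\int_0^t\partial_yS^n\big(\lceil ns\rceil/n,Y_s\big)\,\dot Y_s\,ds .
$$
It therefore converges to $S(t,Y_t)-\int_0^t\partial_yS(s,Y_s)\dot Y_s\,ds$. By the stochastic Fubini theorem,
applied conditionally on $B$, this is the right-hand side of \eqref{clt}. \hfill$\Box$

\section{Doss--Sussmann representation and fractional SDEs}

Let $\phi$ be the flow of $\sigma$, defined by $\partial_w\phi(y,w)=\sigma(\phi(y,w))$ and $\phi(y,0)=y$.
For $f\in\Cb$ set
$$
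f^*(y,w)=[\partial_y\phi(y,w)]^{-1}f(\phi(y,w)),\qquad \cL f=f'\sigma-\sigma'f .
$$
The maps $f^*$ and $\partial_y\phi$, and all their derivatives, are bounded on $\R^d\times[-R,R]$ for every
$R$. Moreover
\begin{equation}\label{der}
\partial_w\big[f(\phi(y,w))\big]=\cD f(\phi(y,w)),\qquad \partial_wf^*=(\cL f)^* .
\end{equation}

\begin{defi}
For $f\in\Cb$, the solution of $dX_t=\sigma(X_t)dB_t+f(X_t)dt$, $X_0=x$, is
$$
X^f_t=\phi(Y^f_t,B_t),\qquad\mbox{where}\quad Y^f_t=x+\int_0^tf^*(Y^f_s,B_s)\,ds .
$$
The solution of \eqref{sde} is $X=X^b$.
\end{defi}

For a smooth driving path this is the classical solution, and it depends continuously on the path for the
uniform norm. For $b=0$ it is the process $\phi(x,B_t)$ considered in \cite{GN}.

The Jacobian of $X_t^f$ with respect to $x$ is $J^f_t=\partial_y\phi(Y_t^f,B_t)K_t^f$, where
$\dot K^f_t=\partial_yf^*(Y^f_t,B_t)K^f_t$ and $K_0^f={\rm Id}$. For $g\in\Cb$ we have
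\begin{equation}\label{KJ}
(K^f_s)^{-1}g^*(Y^f_s,B_s)=(J^f_s)^{-1}g(X^f_s),
\end{equation}
and we put
$$
I_t^f[g]=J_t^f\int_0^t(J_s^f)^{-1}g(X_s^f)\,ds .
$$
For fixed $f$, uniformly in $t\in[0,1]$ and in $g$ with $\|g\|_{{\rm C}^1}\le1$,
\begin{equation}\label{lin}
X_t^{f+g}=X_t^f+I_t^f[g]+O\big(\|g\|_{{\rm C}^1}^2\big).
\end{equation}
Indeed, $w=Y^{f+g}-Y^f$ is $O(\|g\|_{{\rm C}^1})$ by Gronwall's lemma. It thus satisfies
$\dot w=\partial_yf^*(Y^f,B)w+g^*(Y^f,B)+O(\|g\|_{{\rm C}^1}^2)$, and \eqref{lin} follows by variation of
constants and \eqref{KJ}. Here and below, constants in $O(\cdot)$ may depend on the path of $B$.

We now write the scheme in the same coordinates. Put $\kappa=m+2$ and, for $j\ge\kappa$,
\begin{equation}\label{ej}
e_j=-\sum_{\substack{a,c\ge0,\ l\ge\kappa\\ a+c+l=j}}\frac{(-1)^c}{2^a\,a!\,c!\,l!}\;\cL^a\cD^{c+l-1}\sigma .
\end{equation}
With $v=\cD^{m+1}\sigma$, the first two of these fields are
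$$
e_\kappa=-\frac{v}{\kappa!},\qquad
e_{\kappa+1}=\frac{\cD v+\sigma'v}{2\,\kappa!}-\frac{\cD v}{(\kappa+1)!} .
$$
Hence the field \eqref{V} is $V=\mu_pe_p$. We also set
$$
V_1=\tfrac12\,\sigma'b'\sigma,\qquad V_2=\mu_{p+2}\,e_{p+2}-\tfrac18\cL^2V,\qquad
\lambda=n\ve^p=n^{1-pH},
$$
and we let $\iota=0$ if $b\equiv0$, and $\iota=1$ otherwise. In the proofs we abbreviate
$\hX_k=\hX^{(n)}_{t_k}$ and $\hY_k=\phi(\hX_k,-B_{t_k})$.

\begin{lem}\label{step}
Let $f_n=b+\lambda V+\ve^2(V_1+\lambda V_2)$. For $0\le k<n$,
\begin{equation}\label{rec}
\hY_{k+1}=\hY_k+\int_{t_k}^{t_{k+1}}f_n^*(\hY_k,B_s)\,ds+A_k(\hY_k)+r_k,
\end{equation}
where
\begin{align}
A_k(y)&=\ve^\kappa\,e_\kappa^*(y,M_k)(\xi_k^\kappa-\mu_\kappa)+\cA(\ve^{\kappa+1}+\iota h\ve),\label{Ak}\\
r_k&\prec\ve^{p+3}+\ve^{2\kappa}+\iota(h\ve^3+h^2).\label{rk}
\end{align}
In particular, $(A_k)$ is of type $\cA(\ve^\kappa+\iota h\ve)$.
\end{lem}

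\noindent{\bf Proof.}
Write $z=\Delta B_k\prec\ve$. By Taylor's formula and \eqref{der}, $\hX_{k+1}=\phi(\hX_k,z)+\zeta$ with
$$
\zeta=h\,b(\hX_k)-\sum_{l=\kappa}^{p+2}\frac{z^l}{l!}\,\cD^{l-1}\sigma(\hX_k)+\Op(\ve^{p+3}).
$$
Since $\phi(\hX_k,z)=\phi(\hY_k,B_{t_{k+1}})$, applying $\phi(\cdot,-B_{t_{k+1}})$ gives
$$
\hY_{k+1}=\hY_k+[\partial_y\phi(\hY_k,B_{t_{k+1}})]^{-1}\zeta+\Op(\ve^{2\kappa}+\iota h^2).
$$
Let $f\in\Cb$. We use the two identities \eqref{der} in turn, expanding first
$f(\hX_k)=f(\phi(\hY_k,B_{t_{k+1}}-z))$ around $B_{t_{k+1}}$, and then around $M_k=B_{t_{k+1}}-z/2$. For every $N$ this gives
$$
[\partial_y\phi(\hY_k,B_{t_{k+1}})]^{-1}f(\hX_k)
=\sum_{a+c<N}\frac{(z/2)^a(-z)^c}{a!\,c!}\,(\cL^a\cD^cf)^*(\hY_k,M_k)+\Op(\ve^N).
$$
Consequently, up to an error of the size allowed in \eqref{rk},
\begin{equation}\label{tay}
\hY_{k+1}-\hY_k=\sum_{j=\kappa}^{p+2}z^je_j^*(\hY_k,M_k)+h\,\big(b^*+z\,b_1^*+z^2b_2^*\big)(\hY_k,M_k),
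\end{equation}
where $b_1=\frac12\cL b-\cD b$ and $b_2=\frac18\cL^2b-\frac12\cL\cD b+\frac12\cD^2b=\frac18\cL^2b+V_1$.

Insert $z^j=\mu_j\ve^j+\ve^j(\xi_k^j-\mu_j)$ in \eqref{tay}. By Theorem \ref{var}, the centered parts form an
array as in \eqref{Ak}, evaluated at $\hY_k$. The only even integers in $[\kappa,p+2]$ are $p$ and $p+2$, so
the remaining part is
\begin{equation}\label{mean}
\big(h\,b+\ve^pV+h\ve^2b_2+\mu_{p+2}\,\ve^{p+2}e_{p+2}\big)^*(\hY_k,M_k).
\end{equation}

It remains to pass from $M_k$ to a time average. For $F=f^*(y,\cdot)$, Taylor expansions at the midpoints give,
uniformly in $y$ and $u$,
\begin{align*}
F(B_{t_k+uh})&=F(B_{t_k})+\ve\,F'(M_k^u)\,\xi_k^u+\Op(\ve^3),\\
F(B_{t_k})&=F(M_k)-\tfrac12\ve\,F'(M_k)\,\xi_k+\tfrac18\ve^2F''(M_k)\,\xi_k^2+\Op(\ve^3).
\end{align*}
Integrate in $u$, and use Theorem \ref{var} together with
$F''(M_k)=n\int_{t_k}^{t_{k+1}}F''(B_s)ds+\Op(\ve)$. We get
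\begin{equation}\label{quad}
f^*(y,M_k)=n\int_{t_k}^{t_{k+1}}\big(f-\tfrac18\ve^2\cL^2f\big)^*(y,B_s)\,ds+\cA(\ve)+\Op(\ve^3).
\end{equation}
Apply \eqref{quad} to $b$ and $V$ in \eqref{mean}. For the other two terms it is enough to use
$f^*(y,M_k)=n\int_{t_k}^{t_{k+1}}f^*(y,B_s)ds+\Op(\ve)$. This yields \eqref{rec}. \hfill$\Box$

\medskip
The point of \eqref{rec} is that the maps $A_k$ are explicit functions of $B$ and do not involve the scheme.
All the estimates on $\hX^{(n)}$ can therefore be made path by path.

\section{Limit and rate of convergence of the approximating schemes}

\subsection{Statement of the main result}

We write $[t]=\lfloor nt\rfloor/n$, and $(\theta_s)_{s\ge0}$ for the flow of the equation $\dot y=V(y)$.

\begin{thm}\label{main}
Let $d\ge1$, $\sigma,b\in\Cb$, $m\ge0$ and $H\in(0,1/2)$.

\smallskip
\noindent{\rm(i)} If $H>1/p$ then, almost surely and uniformly in $t\in[0,1]$,
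\begin{equation}\label{sup}
\hX^{(n)}_{[t]}-X_{[t]}=n^{1-pH}I^b_t[V]+n^{-2H}I_t^b[V_1]+o\big(n^{1-pH}+\iota\,n^{-2H}\big).
\end{equation}

\noindent{\rm(ii)} If $H=1/p$ (so that $m\ge1$), then $\hX^{(n)}_{[t]}$ converges almost surely, uniformly in
$t$, to the solution $Z=X^{b+V}$ of
$$
dZ_t=\sigma(Z_t)\,dB_t+(b+V)(Z_t)\,dt,\qquad Z_0=x .
$$
Set $\mathcal I_t=I_t^{b+V}[V_1+V_2]$ and
$\mathcal N_t=c_\kappa\,J_t^{b+V}\int_0^t(J_s^{b+V})^{-1}e_\kappa(Z_s)\,dW_s$. Then
\begin{align}
n^{1/4}\big[\hX^{(n)}_{[t]}-Z_{[t]}\big]&\law\mathcal N_t&&\mbox{when }m=1,\label{cr1}\\
n^{2/p}\big[\hX^{(n)}_{[t]}-Z_{[t]}\big]&\law\mathcal I_t+\mathcal N_t&&\mbox{when }m=2,3,\label{cr2}\\
n^{2/p}\big[\hX^{(n)}_{[t]}-Z_{[t]}\big]&\as\mathcal I_t&&\mbox{when }m\ge4.\label{cr3}
\end{align}
The first two convergences hold for processes, jointly with $B$. The third is uniform in $t$.

\smallskip
\noindent{\rm(iii)} If $H<1/p$ then, for every $T>0$,
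\begin{equation}\label{sub1}
\sup_{0\le s\le T}\big|\hX^{(n)}_{[s\,n^{pH-1}]}-\theta_s(x)\big|\as0 .
\end{equation}
If $\theta_s(x)$ tends, as $s\to\infty$, to an asymptotically stable zero $x_*$ of $V$ then, for every
$t_0\in(0,1]$,
\begin{equation}\label{sub2}
\sup_{t_0\le t\le1}\big|\hX^{(n)}_{[t]}-x_*\big|\as0 .
\end{equation}
If moreover the eigenvalues of $Q=V'(x_*)$ have negative real parts then, for every $t\in(0,1]$ and jointly
with $B$,
\begin{equation}\label{sub3}
n^{H(1-pH)}\big[\hX^{(n)}_{[t]}-x_*\big]\law-\int_0^\infty Qe^{sQ}\sigma(x_*)\,\widetilde B_s\,ds,
\end{equation}
where $\widetilde B$ is a fractional Brownian motion on $[0,\infty)$, of index $H$ and independent of $B$.
\end{thm}

\begin{rem}\label{rems}
\begin{enumerate}
\item If $d=1$, $b=0$ and $\sigma(x)\ne0$, then $J^0_t=\sigma(X_t)/\sigma(x)$. Thus \eqref{sup} shows that
\eqref{GN} holds almost surely, which answers the question in \cite[Remark 4.2]{GN}. For $d=1$ and dyadic $n$,
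the range $H>1/p$ and the corresponding asymptotic error are due to Ueda \cite{Ueda}. What is new in (i) is the
arbitrary dimension and the almost sure convergence along all integers. We know of no earlier counterpart of
(ii) or (iii) for general coefficients.

\item The limit in \eqref{sub3} is the stationary law of a fractional Ornstein--Uhlenbeck process. For $d=1$ it is
$\mathscr N\big(0,\frac12\Gamma(2H+1)\,\sigma(x_*)^2\,|V'(x_*)|^{-2H}\big)$. Still for $d=1$, all of (iii) applies
whenever $V(x)\ne0$ and the first zero of $V$ met from $x$ in the direction of $V(x)$ exists and is simple.

\item Take $\sigma(y)=2+\sin y$, $x=0$, and any $b$. For the Euler scheme $V=-\frac12\sigma\sigma'$, so
$\hX^{(n)}_1\to-\pi/2$ almost surely for every $H<1/2$. For the Milstein scheme ($m=1$) one finds
$V(y)=-\frac18\sigma(y)\cos y\,(10\sin^2y+16\sin y+1)$. Hence, for every $H<1/4$,
$$
\hX^{(n)}_1\as\arcsin\frac{3\sqrt6-8}{10}.
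$$

\item The scheme of \cite{Ueda} contains further terms of the form
$h\,\Delta B_k\,g(\hX_k)+h^2\,\widetilde g(\hX_k)$ with $g,\widetilde g\in\Cb$. In \eqref{tay} they add $g$ to $b_1$,
$\frac12\cL g-\cD g$ to $b_2$, and $\Op(h\ve^3+h^2)$ to the error. All our results therefore hold for such schemes,
with $\iota=1$ and $V_1=\frac12(\sigma'b'\sigma-g'\sigma-\sigma'g)$.
\end{enumerate}
\end{rem}

We next ask when these limits are non-trivial. Let $\Orb=\{\phi(x,w):w\in\R\}$. If $f,g\in\Cb$ and $g$ does not
vanish identically on $\Orb$, then
\begin{equation}\label{visit}
{\rm P}\big(g(X_t^f)\ne0\big)>0\quad\mbox{for all small }t>0.
\end{equation}
Indeed, the event $\{\|B\|_\infty<|w|+1,\ |B_t-w|<t\}$ has positive probability, and on it
$|X_t^f-\phi(x,w)|\le Ct$ with a deterministic $C$. So the processes $I^b[V]$, $I^b[V_1]$, $\mathcal I$ and
$\mathcal N$ are non-zero as soon as the vector field they integrate is not identically zero on $\Orb$. For $V$,
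the following result shows how little this condition excludes. It extends \cite[Proposition 4.3]{GN}, which
deals with $m=1$ and monotone $\sigma$.

\begin{prop}\label{nonzero}
\begin{enumerate}
\item If $m$ is even and $V$ vanishes on $\Orb$, then $\phi(x,w)=x+\sigma(x)w$ for all $w$. For $d=1$ this
means that $\sigma(x)=0$ or that $\sigma$ is constant.
\item If $d=1$, $m\ge1$, $\sigma(x)\ne0$ and $\sigma$ is not constant, then there is $a\in\Orb$ such that
$(a-x)V(a)<0$.
\end{enumerate}
\end{prop}

\begin{cor}\label{sharp}
Let $H\in(0,1/2)$ and $\sigma,b\in\Cb$.
\begin{enumerate}
\item Assume that $V$ does not vanish identically on $\Orb$. Then $\max_k|\hX^{(n)}_{t_k}-X_{t_k}|\to0$ in
probability if and only if $H>1/p$.
\item Let $d=1$, $\sigma(x)\ne0$ and $\sigma$ non-constant. Then the assumption of part 1 holds, and
${\rm P}(I_1^b[V]\ne0)>0$. If moreover $m\ge1$, then $\hX_1^{(n)}\to X_1$ in probability if and only if $H>1/p$,
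and for $H<1/p$ this convergence fails even in law.
\end{enumerate}
\end{cor}

Two cases are not covered. When $H<1/p$ and $x$ is not attracted by a stable zero of $V$, we describe the scheme on
time windows of length $O(n^{pH-1})$ (see \eqref{pseudo}), but do not identify its limit at a fixed time. For $m=0$,
Corollary \ref{sharp} rules out uniform convergence but makes no claim about convergence at time $1$ alone.

\medskip
\noindent{\bf Proof of Proposition \ref{nonzero}.}
Let $u(w)=\sigma(\phi(x,w))$. All the derivatives $u^{(j)}(w)=\cD^j\sigma(\phi(x,w))$, $j\ge0$, are bounded. If $m$ is
even and $V=0$ on $\Orb$, then $u^{(m+1)}=0$. So $u$ is a bounded polynomial, hence a constant. If $d=1$ and this
constant is not zero, then $\Orb=\R$ and $\sigma$ is constant. This proves part 1.

For part 2, note that $u$ does not vanish, and that $V$ and $\Orb$ are unchanged when $\sigma$ is replaced by
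$-\sigma$. So we may assume $u>0$, and then $\phi(x,\cdot)$ is increasing. Define
$$
\Phi=-u^{(p-2)}\quad\mbox{if $m$ is even},\qquad
\Phi=u^{\frac{m+3}{m+1}}\;u^{(p-2)}\quad\mbox{if $m$ is odd}.
$$
Since $\sigma'(\phi(x,w))=u'(w)/u(w)$, formula \eqref{V} shows that $V(\phi(x,w))$ is $\Phi'(w)$ multiplied by a
positive factor.

Suppose that $(a-x)V(a)\ge0$ on $\Orb$. Then $\Phi$ is non-increasing on $(-\infty,0]$ and non-decreasing on
$[0,\infty)$, so it has limits at $\pm\infty$. Both limits are zero. Otherwise, $u$ being bounded, $u^{(p-2)}$ would
stay away from zero on a half-line and $u^{(p-3)}$ would be unbounded (here $p\ge4$). Therefore $\Phi\le0$, and
$u^{(p-2)}$ does not change sign. The function $u^{(p-4)}$ is then bounded and either convex or concave, hence
constant. As in part 1, $u$ and then $\sigma$ are constant, a contradiction. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}}

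The proof has six steps.

\medskip
{\it 1. A stability lemma.} For a finite sequence $y=(y_0,\ldots,y_N)$ let
$$
\|y\|=\max_{i<j}\frac{|y_j-y_i|}{\ell_{ij}},\qquad \ell_{ij}=\Big(\frac{j-i}N\Big)^{1/2}.
$$
The next lemma is deterministic. It is a discrete version, at the borderline exponent $1/2$, of the estimates for
nonlinear Young equations in \cite{CG}. Discrete sewing arguments of this kind were applied to numerical schemes in
\cite{Davie,LT}.

\begin{lem}\label{stab}
For every $L>0$ there are constants $c,C>0$, depending only on $L$ and $d$, with the following property.
Let $N\ge2$, $\alpha,\beta>0$, and suppose that $y_0=z_0$ and
$$
y_{k+1}=y_k+F_k(y_k)+A_k(y_k)+r_k,\qquad z_{k+1}=z_k+F_k(z_k)+r_k',\qquad 0\le k<N .
$$
With $\mathbb B$ the ball of center $y_0$ and radius $L+3$, assume that
$$
\|F_k\|_{{\rm C}^1(\R^d)}\le\frac LN,\qquad
\Big\|\sum_{k=i}^{j-1}A_k\Big\|_{{\rm C}^2(\mathbb B)}\le\alpha\,\ell_{ij},\qquad
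|r_k|+|r_k'|\le\frac\beta N .
$$
If $\gamma:=\alpha\log N+\beta\le c$, then
$$
\max_k|y_k-z_k|\le C\gamma\qquad\mbox{and}\qquad
\max_j\Big|\sum_{k<j}\big(A_k(y_k)-A_k(z_k)\big)\Big|\le C\gamma^2 .
$$
\end{lem}

\noindent{\bf Proof.}
Consider first maps $G_k$, defined on a subset of a Euclidean space, such that the supremum and the Lipschitz constant
of $G_{ij}=\sum_{k=i}^{j-1}G_k$ are at most $\alpha\ell_{ij}$. We claim that, for every sequence $v$ in this subset,
\begin{equation}\label{sew}
\Big|\sum_{k=i}^{j-1}G_k(v_k)\Big|\le\alpha\,\big(1+\|v\|\lceil\log_2N\rceil\big)\,\ell_{ij}.
\end{equation}
Indeed, $R_{ij}=\sum_{k=i}^{j-1}G_k(v_k)-G_{ij}(v_i)$ vanishes for $j=i+1$, and for $i<l<j$ we have
$$
|R_{ij}-R_{il}-R_{lj}|=|G_{lj}(v_l)-G_{lj}(v_i)|\le\alpha\|v\|\,\frac{j-i}N .
$$
By bisection and induction on $q$, $|R_{ij}|\le q\,\alpha\|v\|(j-i)/N$ whenever $j-i\le2^q$. This gives \eqref{sew}.

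Assume for the moment that the bound on the $A_k$ holds on all of $\R^d$. By \eqref{sew},
$\|y\|\le L+\beta+\alpha(1+\|y\|\lceil\log_2N\rceil)$, so $\|y\|\le C$ if $c$ is small. Also $\|z\|\le L+1$. Using
\eqref{sew} again, $w=y-z$ satisfies
$$
|w_j-w_i|\le\frac LN\sum_{k=i}^{j-1}|w_k|+C\gamma\,\ell_{ij}.
$$
Gronwall's lemma gives $\max_k|w_k|\le C\gamma$, and then the same inequality gives $\|w\|\le\gamma'$, with $\gamma'$
a constant multiple of $\gamma$. Now apply \eqref{sew} on $\{|u|\le1\}\times\R^d$, with
$$
G_k(u,z)=A_k(z+\gamma'u)-A_k(z),\qquad v_k=(w_k/\gamma',z_k).
$$
Here $\|v\|\le C$, and the hypothesis of \eqref{sew} holds with $C\alpha\gamma'$ in place of $\alpha$. The second
estimate follows.

In the general case, multiply the $A_k$ by a fixed cut-off function supported in $\mathbb B$ and equal to $1$ within
distance $L+2$ of $y_0$. Let $\widetilde y$ be the sequence built from these new maps and the same $r_k$. If $c$ is
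small, then $|\widetilde y_k-y_0|\le C\gamma+\|z\|\le L+2$ for all $k$. Hence $\widetilde y=y$, and the cut-off
equals $1$ at all the points $y_k$ and $z_k$. \hfill$\Box$

\medskip
{\it 2. Proof of \eqref{sup}, of the convergence to $Z$, and of \eqref{cr3}.} Let $H\ge1/p$, so that $\lambda\le1$
and $p\ge4$. We apply Lemma \ref{stab} to \eqref{rec}, with
$$
N=n,\qquad y_k=\hY_k,\qquad z_k=Y^{f_n}_{t_k},\qquad F_k=\int_{t_k}^{t_{k+1}}f_n^*(\cdot,B_s)\,ds .
$$
The constant $L$ depends on $\|B\|_\infty$ but not on $n$, and $r_k'=O(h^2(\iota+\lambda)^2)$. Put
$$
\tau=n^{1/2}\ve^\kappa,\qquad \omega=\tau+\lambda\ve^3+\iota\,(n^{-1/2}\ve+\ve^3).
$$
Since $\kappa\ge p-1$ we have $\tau\le\lambda n^{H-1/2}$, and so
\begin{equation}\label{omega}
\omega\le(\lambda+\iota\ve^2)\,(n^{H-1/2}+\ve).
\end{equation}
Moreover $n\ve^{2\kappa}=\tau^2\le\tau$, $h\le n^{-1/2}\ve$ and $h\lambda^2\le\ve^p\le\tau$. By Lemma \ref{step} we may
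thus take $\gamma\prec\omega$, and $\gamma\to0$ by \eqref{omega}. Lemma \ref{stab} yields
$\hY_k-Y^{f_n}_{t_k}\prec\omega$, whence
\begin{equation}\label{modif}
\hX_k-X^{f_n}_{t_k}\prec\omega .
\end{equation}

If $H>1/p$, then $\|f_n-b\|_{{\rm C}^1}=O(\lambda+\iota\ve^2)\to0$. So \eqref{sup} follows from \eqref{modif},
\eqref{omega} and \eqref{lin} with $f=b$.

If $H=1/p$, then $\lambda=1$, $h=\ve^p$ and $\omega=O(\tau+\ve^3)$. By \eqref{modif} and \eqref{lin} with $f=b+V$,
$$
\hX_k=Z_{t_k}+\ve^2\,\mathcal I_{t_k}+\Op(\tau+\ve^3).
$$
This proves the uniform convergence to $Z$. Here $\tau=\ve^{\kappa-p/2}$ equals $\ve$ for $m=1$, equals $\ve^2$ for
$m=2,3$, and is at most $\ve^3$ for $m\ge4$. Since $\ve^2=n^{-2/p}$, we obtain \eqref{cr3}.

\medskip
{\it 3. Proof of \eqref{cr1} and \eqref{cr2}.} Let $H=1/p$ and $m\le3$, so that $\tau\in\{\ve,\ve^2\}$. Write
$Y=Y^{b+V}$, $P_s=\partial_y(b+V)^*(Y_s,B_s)$ and $w_k=\hY_k-Y_{t_k}$. This time we apply Lemma \ref{stab} with
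$z_k=Y_{t_k}$ and $F_k=\int_{t_k}^{t_{k+1}}(b+V)^*(\cdot,B_s)ds$, counting the contribution of $\ve^2(V_1+V_2)$ as a
remainder. Then $\gamma\prec\tau$, so
$$
w_k\prec\tau,\qquad\sum_{k<j}\big(A_k(\hY_k)-A_k(Y_{t_k})\big)\prec\tau^2 .
$$
Evaluate the second term of \eqref{Ak} at $Y_{t_k}$ and sum over $k<j$. By \eqref{sew}, and because
$h\le\ve^\kappa$, the result is $\Op(\ve\tau)$. The sum of the $r_k$ of \eqref{rk} and of the $r'_k$ is
$\Op(\ve^3+\tau^2+h)=\Op(\ve\tau)$. Finally
$F_k(\hY_k)-F_k(Y_{t_k})=\int_{t_k}^{t_{k+1}}P_sw_k\,ds+\Op(h\tau^2)$.

Summing \eqref{rec}, we find that $\bar w_t=w_{\lfloor nt\rfloor}/\tau$ satisfies
$$
\bar w_t=\int_0^tP_s\bar w_s\,ds+\frac{\ve^2}\tau\int_0^t(V_1+V_2)^*(Y_s,B_s)\,ds
+\frac1{\sqrt n}\sum_{k<\lfloor nt\rfloor}e_\kappa^*(Y_{t_k},M_k)(\xi_k^\kappa-\mu_\kappa)+\Op(\ve).
$$
With $K=K^{b+V}$, the solution of $\bar w_t=\int_0^tP_s\bar w_sds+g_t$ is $g_t+K_t\int_0^tK_s^{-1}P_sg_s\,ds$, which
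depends continuously on $g$. The ratio $\ve^2/\tau$ tends to $0$ if $m=1$, and equals $1$ if $m=2,3$. By \eqref{clt},
$\bar w$ converges in law, jointly with $B$, to
$$
K_t\int_0^tK_s^{-1}\Big({\bf 1}_{\{m\ge2\}}(V_1+V_2)^*(Y_s,B_s)\,ds+c_\kappa\,e_\kappa^*(Y_s,B_s)\,dW_s\Big).
$$
Since $\hX_k-Z_{t_k}=\partial_y\phi(Y_{t_k},B_{t_k})\,w_k+\Op(\tau^2)$, identity \eqref{KJ} gives \eqref{cr1} and
\eqref{cr2}.

\medskip
{\it 4. Proof of \eqref{sub1}.} From now on $H<1/p$, so $\lambda$ is a positive power of $n$. Put $\nu=\lambda^{-H}$ and
note that
\begin{equation}\label{scales}
\lambda^{-1}\le\nu^2,\qquad \ve=\nu\,\ve^{pH}.
\end{equation}
We compare the scheme with the flow $\theta$ on all time windows of length of order $1/\lambda$, as is done in the theory
of stochastic approximation \cite{BH}. Fix $T,R>0$ and let $N=\lceil T\ve^{-p}\rceil$, so that
$\lambda Nh\in[T,T+1]$. The estimates of this step are uniform over all $i$ such that $|\hX_i|\le R$, all $k$ with
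$i\le k\le(i+N)\wedge n$, and all $t\in[t_i,t_{(i+N)\wedge n}]$.

Let $z(t)$ solve $\dot z(t)=\lambda V^*(z(t),B_t)$ with $z(t_i)=\hY_i$, and set $\tX_t=\phi(z(t),B_t)$. Apply Lemma
\ref{stab} to the $N$ steps following $i$, with $F_k=\lambda\int_{t_k}^{t_{k+1}}V^*(\cdot,B_s)ds$ and with the
contribution of $f_n-\lambda V$ counted as a remainder. If $i+N>n$, complete the recursions by zero terms. The constant
$L$ depends neither on $n$ nor on $i$. All the balls $\mathbb B$ lie in one ball, since
$|\hY_i|\le R+\|\sigma\|_\infty\|B\|_\infty$. We have $r_k'=O(\ve^{2p})$, and $2p\ge2\kappa\ge p+2$ for every $m$. So
Lemma \ref{step} allows us to take
$$
\alpha\prec N^{1/2}(\ve^\kappa+h\ve)=O(\ve),\qquad \beta\prec N(h+\ve^{p+2})=O(\lambda^{-1}+\ve^2).
$$
With \eqref{scales}, we obtain
\begin{equation}\label{window}
\hX_k-\tX_{t_k}\prec\ve+\nu^2 .
\end{equation}

Let $v_t=\phi(z(t),B_{t_i})$. By the group property of $\phi$,
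$$
\tX_t=\phi(v_t,B_t-B_{t_i}),\qquad v_{t_i}=\hX_i,\qquad
\dot v_t=\lambda\,[\partial_y\phi(v_t,B_t-B_{t_i})]^{-1}V(\tX_t).
$$
On the window we have $B_t-B_{t_i}\prec\nu$, and therefore
\begin{equation}\label{local}
\tX_t=\hX_i+\lambda\int_{t_i}^t\big({\rm Id}+\Op(\nu)\big)V(\tX_s)\,ds+\sigma(\tX_t)(B_t-B_{t_i})+\Op(\nu^2).
\end{equation}
As $\lambda(t-t_i)\le T+1$, Gronwall's lemma and \eqref{window} give
\begin{equation}\label{pseudo}
\tX_t-\theta_{\lambda(t-t_i)}(\hX_i)\prec\nu,\qquad \hX_k-\theta_{\lambda(t_k-t_i)}(\hX_i)\prec\nu .
\end{equation}
Since $\lambda h\to0$, the case $i=0$ proves \eqref{sub1}.

\medskip
{\it 5. Proof of \eqref{sub2}.} Let $r>0$ be so small that the closed ball $\mathbb B_r$ of center $x_*$ and radius $r$
lies in the basin of $x_*$. By asymptotic stability, $\theta_s\to x_*$ uniformly on compact subsets of the basin. Choose
$T$ such that $\theta_s(\mathbb B_r\cup\{x\})\subset\mathbb B_{r/2}$ for all $s\ge T$, and let
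$N=\lceil T\ve^{-p}\rceil$. Use \eqref{pseudo} with $2T+2$ in place of $T$. Almost surely, for $n$ large and for all $i$,
$$
\hX_i\in\mathbb B_r\cup\{x\}\quad\Longrightarrow\quad
\hX_k\in\mathbb B_r\ \mbox{ for }\ i+N\le k\le(i+2N)\wedge n .
$$
Taking $i=0,N,2N,\ldots$, we get $\hX_k\in\mathbb B_r$ for $N\le k\le n$. Since $N/n\to0$ and $r$ is arbitrarily small,
\eqref{sub2} follows.

\medskip
{\it 6. Proof of \eqref{sub3}.} Fix $t_0\in(0,1)$. Choose $T$ such that $\|e^{sQ}\|\le1/4$ for $s\ge T$, and let
$N=\lceil T\ve^{-p}\rceil$. The derivative of $\theta_s$ at $x_*$ is $e^{sQ}$, so
$|\theta_s(y)-x_*|\le\frac12|y-x_*|$ for $s\in[T,T+1]$ and $y$ near $x_*$. By \eqref{sub2} and \eqref{pseudo},
$$
|\hX_{i+N}-x_*|\le\tfrac12|\hX_i-x_*|+\Op(\nu)\qquad\mbox{for } t_i\ge t_0/4,\ i+N\le n .
$$
An interval of length $t_0/4$ contains a number of consecutive windows of the order of $\lambda$, which is a positive
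power of $n$. Iterating the last inequality therefore gives $\hX_i-x_*\prec\nu$ for $t_i\ge t_0/2$.

On a window starting at such an index $i$, \eqref{pseudo} yields $\tX_t-x_*\prec\nu$. So \eqref{local} becomes
\begin{equation}\label{linloc}
\tX_t-x_*=\hX_i-x_*+\lambda\int_{t_i}^tQ(\tX_s-x_*)\,ds+\sigma(x_*)(B_t-B_{t_i})+\Op(\nu^2).
\end{equation}
Let $U$ solve $U_t=\lambda\int_0^tQU_s\,ds+\sigma(x_*)B_t$. Explicitly,
\begin{equation}\label{OU}
U_t=e^{\lambda tQ}\sigma(x_*)B_t-\int_0^{\lambda t}Qe^{sQ}\sigma(x_*)\,(B_t-B_{t-s/\lambda})\,ds ,
\end{equation}
so $U$ is bounded uniformly in $n$ and $t$. Put $E_k=\hX_k-x_*-U_{t_k}$. Subtracting the equation of $U$ from
\eqref{linloc}, and using \eqref{window}, we get
$$
E_{i+N}=e^{\lambda NhQ}E_i+\Op(\ve+\nu^2)\qquad\mbox{for } t_i\ge t_0/2,\ i+N\le n.
$$
The same iteration as above gives $E_k\prec\ve+\nu^2$ for $t_k\ge t_0$. By \eqref{scales}, $E_k/\nu\to0$ almost surely,
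uniformly over these $k$.

As $t_0$ is arbitrary and $1/\nu=\lambda^H=n^{H(1-pH)}$, it remains to find the limit of $\lambda^HU_{[t]}$. The first
term of \eqref{OU} is exponentially small in $\lambda$. The process
$\widetilde B^n_s=\lambda^H(B_{[t]}-B_{[t]-s/\lambda})$ is a fractional Brownian motion on $[0,\lambda[t]]$. Hence
$\lambda^HU_{[t]}$ converges in law to the right-hand side of \eqref{sub3}. Finally, $(B,\lambda^HU_{[t]})$ is Gaussian and
$|\E[\widetilde B^n_sB_u]|\le\lambda^{-H}s^{2H}$ for all $u\in[0,1]$. The covariance of $\lambda^HU_{[t]}$ with $B$ thus tends
to zero, so the convergence is joint with $B$ and the limit is independent of $B$. \hfill$\Box$

\subsection{Proof of Corollary \ref{sharp}}

Convergence for $H>1/p$ is contained in \eqref{sup}.

\medskip
{\it 1. Proof of the first part.} Let $H\le1/p$, and assume that the scheme converges uniformly to $X$ in probability,
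hence almost surely along a subsequence. If $H=1/p$, then $Z=X$, so $Y^{b+V}=Y^b$. Differentiating in time gives
$V(X_t)=0$ for all $t$. If $H<1/p$, fix $t<1$ and $s>0$, and take $i=\lfloor nt\rfloor$ and
$k=i+\lfloor s\ve^{-p}\rfloor$ in \eqref{pseudo}. Almost surely, this estimate holds for all integers $R$ and $T$ at
once. In the limit we get $\theta_s(X_t)=X_t$ for all $s$, so again $V(X_t)=0$. In both cases this contradicts
\eqref{visit}.

\medskip
{\it 2. A family of driving paths.} Let now $d=1$, $\sigma(x)\ne0$ and $\sigma$ non-constant. Then $\Orb$ is an open
interval on which $\sigma$ does not vanish, and $V$ is not identically zero on it by Proposition \ref{nonzero}.

For $a=\phi(x,w)\in\Orb$, replace $B$ in Section 3 by the path $\psi_t=w-t\,b(a)/\sigma(a)$. Then $X^f$ becomes the
solution of the autonomous equation
$$
\dot y=f(y)-\sigma(y)\,\frac{b(a)}{\sigma(a)},\qquad y(0)=a .
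$$
Hence $X^b\equiv a$. If $V(a)\ne0$, then $I_1^b[V]\ne0$ because $J^b>0$. In that case $X^{b+V}$ is also strictly
monotone, so $X^{b+V}_1\ne X_1^b$.

The path $\psi$ is the bounded pointwise limit on $(0,1]$ of the continuous paths $(jt\wedge1)\psi_t$, which vanish at
$0$. By Gronwall's lemma and dominated convergence, $X_1^b$, $X_1^{b+V}$ and $I_1^b[V]$ converge along this sequence.
These three functionals are continuous for the uniform norm, and the law of $B$ has full support. We conclude that
$$
{\rm P}(I^b_1[V]\ne0)>0,\qquad{\rm P}(X_1^{b+V}\ne X_1)>0,
$$
and that the support of the law of $X_1$ contains $\Orb$. In view of Theorem \ref{main}(ii), the second inequality
settles the case $H=1/p$.

\medskip
{\it 3. The case $H<1/p$, $m\ge1$.} Take $a$ as in Proposition \ref{nonzero}. By symmetry we may assume that $a<x$ and
$V(a)>0$. Fix $a'\in\Orb$ with $a'<a$. We claim that, almost surely, $\min_k\hX_k\ge a'$ for $n$ large.

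Suppose that $\hX_k<a'$, and let $i$ be the last index before $k$ such that $\hX_i\ge a$. The steps of the scheme tend to
zero uniformly, so $\hX_i\in[a,a+1]$ for $n$ large. Moreover $\theta_s(\hX_i)\ge\theta_s(a)$, and $s\mapsto\theta_s(a)$ is
strictly increasing. Apply \eqref{pseudo} with $T=1$. For $n$ large, it shows first that the scheme stays above $a'$ up to the
index $(i+N)\wedge n$, so that $k>i+N$. It then shows that $\hX_{i+N}\ge\theta_1(a)-o(1)>a$, which contradicts the choice
of $i$. The claim follows.

Thus ${\rm P}(\hX_1^{(n)}<a')\to0$, whereas ${\rm P}(X_1<a')>0$ by Step 2. So $\hX^{(n)}_1$ does not converge in law to
$X_1$. \hfill$\Box$

\end{document}
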